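\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[scale=0.8]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}

\title{Finite Blaschke products with prescribed critical points,
equilibrium charges, and Hadamard's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Heins, any $n-1$ points of the unit disc are the critical
points of a Blaschke product of degree $n$, and they determine it up to an
automorphism of the disc. We give a short proof that rests on one partial
fraction expansion and Hadamard's determinant inequality. As in the work of
Semmler and Wegert, the Blaschke product is read off from an equilibrium of
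point charges on the real line. Hadamard's inequality shows that every such
equilibrium is the strict global minimum of the energy, so there cannot be
two. The same expansion yields brief proofs of the equivalences, due to
Semmler and Wegert, between this problem, the equilibrium problem for $n$
charges, and the canonical representation of power moments.
\end{abstract}


\section{Introduction}\label{sec:intro}

Let $\mathbb D$ be the open unit disc and $\mathbb T$ its boundary. The
functions
\[
B(z)=\eta\prod_{k=1}^n\frac{z-a_k}{1-\overline a_kz},
\qquad a_1,\dots,a_n\in\mathbb D,\quad \eta\in\mathbb T,
\]
are the \emph{finite Blaschke products} of degree $n$. By the
\emph{critical points} of $B$ we mean the zeros of $B'$ in $\mathbb D$,
listed according to multiplicity. They do not change when $B$ is followed by
a conformal automorphism of $\mathbb D$. Apart from this freedom, they
parametrize the Blaschke products.

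\begin{theorem}\label{thm:heins}
For any $\xi_1,\dots,\xi_{n-1}\in\mathbb D$, distinct or not, some Blaschke
product $B$ of degree $n$ has exactly these critical points. The other
Blaschke products of degree $n$ with this property are the functions
$\varphi\circ B$, where $\varphi$ is a conformal automorphism of $\mathbb D$.
\end{theorem}

The theorem is due to Heins~\cite{hei}. His existence proof is topological,
as are those of Wang and Peng~\cite{wan}, Bousch~\cite{bou}, and
Zakeri~\cite{zak}. Stephenson~\cite{ste} uses circle packings, and Kraus and
Roth~\cite{kr} solve the Gauss curvature equation. Uniqueness is usually
derived from Nehari's extension of the Schwarz lemma~\cite{neh}. A concise
proof of Nehari's inequality, by the maximum principle for conformal
metrics, is given by Roth~\cite{roth}.

The work closest to this note is that of Semmler and Wegert~\cite{sw}, whose
proof is the most elementary one known to us. They pass to the half-plane
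and reach, through Hermite interpolation and a Lam\'e equation, an
equilibrium problem for $n-1$ charges which had been studied by Orive and
Garc\'{\i}a~\cite{org}. An equilibrium is found by minimizing the energy.
Its uniqueness is proved by an induction, going back to Sarason and
Suarez~\cite{sasu}, in which linear dependences between squares of Lagrange
polynomials are used to match the charges of two equilibria one at a time.
In a second part, Bezoutians are used to connect the problem with moment
theory.

We keep from~\cite{sw} the half-plane, the energy and its minimization, and
the sum of squares identity \eqref{eq:squares} below, all of which we derive
afresh. The reduction to the equilibrium problem becomes the computation of
one residue, and the induction is replaced by the single inequality
\eqref{eq:key}. The idea behind this inequality comes from interpolation
theory: nodes whose Lagrange polynomials satisfy Fej\'er's condition
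$\sum_k L_k^2\le1$ maximize the Vandermonde determinant (see Fej\'er~\cite{fej},
Bos, Taylor and Wingate~\cite{btw}, and Bos~\cite{bos}). We claim no novelty
for that principle or for its derivation from Hadamard's inequality. Our
observation is that \eqref{eq:squares} is a weighted Fej\'er condition which
holds at \emph{every} equilibrium and is strict away from the nodes, and that
this settles uniqueness.

The proof of Theorem~\ref{thm:heins} consists of
Lemmas~\ref{lem:residue}--\ref{lem:unique}. We then recover the other two
main results of~\cite{sw}, on equilibria (Theorem~\ref{thm:equilibria}) and
on moments (Theorem~\ref{thm:moments}). No result of the papers cited above
is used in the proofs.


\section{Transformations}\label{sec:transform}

The case $n=1$ is trivial, so let $m:=n-1\ge1$. The M\"obius map
$T(z):=\mathrm i(1+z)/(1-z)$ takes $\mathbb D$ onto the upper half-plane
$\mathbb H$, and $T(1)=\infty$. A rational function that maps $\mathbb D$
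into $\mathbb D$ and $\mathbb T$ into $\mathbb T$ is a Blaschke product, as
one sees by dividing out its zeros in $\mathbb D$ and applying the maximum
principle to the quotient and its reciprocal. Hence
$B\mapsto g:=T\circ B\circ T^{-1}$ identifies the Blaschke products of
degree $n$ with the real rational functions of degree $n$ that map
$\mathbb H$ into itself.

We call such a function $g$ a \emph{solution} if the zeros of $g'$ in
$\mathbb H$, with multiplicities, are the points $\zeta_k:=T(\xi_k)$. By the
chain rule, this means that $B$ has the critical points $\xi_k$. The data
are encoded in the monic polynomial
\[
P(x):=\prod_{k=1}^m(x-\zeta_k)(x-\overline\zeta_k),
\]
which is positive on $\mathbb R$.

A \emph{configuration} is a tuple $\bt=(t_1,\dots,t_m)$ of real numbers with
$t_1<\dots<t_m$. We attach to it the polynomials
\[
S(x):=\prod_{k=1}^m(x-t_k),\qquad S_k(x):=\frac{S(x)}{S'(t_k)(x-t_k)},
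\]
so that the $S_k$ are the Lagrange polynomials of the nodes $t_k$, and the
numbers
\begin{equation}\label{eq:energy}
\Delta(\bt):=\prod_{j<k}(t_k-t_j),\qquad
E(\bt):=\frac{\Delta(\bt)^2}{\prod_k P(t_k)},\qquad
W(\bt):=-\log E(\bt).
\end{equation}
Up to a factor, $W$ is the logarithmic energy of unit charges at the $t_k$ in
the field of charges $-1/2$ at the points $\zeta_k$ and $\overline\zeta_k$.
We call $\bt$ an \emph{equilibrium} if all partial derivatives
\begin{equation}\label{eq:force}
\partial_kW(\bt)=\frac{P'(t_k)}{P(t_k)}-\sum_{j\ne k}\frac{2}{t_k-t_j}
\end{equation}
vanish.

At $x=t_k$ the function $(x-t_k)^2P(x)/S(x)^2$ has the value
$s_k:=P(t_k)/S'(t_k)^2>0$, and its logarithmic derivative there is
\eqref{eq:force}. Since $P/S^2$ tends to $1$ at infinity, its partial
fraction expansion is
\begin{equation}\label{eq:partial}
\frac{P(x)}{S(x)^2}
=1+\sum_{k=1}^m\frac{s_k}{(x-t_k)^2}
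+\sum_{k=1}^m\frac{s_k\,\partial_kW(\bt)}{x-t_k}.
\end{equation}

\begin{lemma}\label{lem:residue}
For a configuration $\bt$ the following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $\bt$ is an equilibrium;
\item[{\rm(ii)}] $P/S^2$ is the derivative of a rational function;
\item[{\rm(iii)}] $P$ is the sum of squares
\begin{equation}\label{eq:squares}
P(x)=S(x)^2+\sum_{k=1}^mP(t_k)S_k(x)^2.
\end{equation}
\end{enumerate}
If they hold, then
\[
g_\bt(x):=x-\sum_{k=1}^m\frac{s_k}{x-t_k}
\]
is a solution, and $g_\bt'=P/S^2$.
\end{lemma}

\begin{proof}
Each condition says that the last sum in \eqref{eq:partial} vanishes; for
(iii), divide \eqref{eq:squares} by $S^2$. In that case $g_\bt'=P/S^2$, so
$g_\bt$ has the required critical points. It is a real rational function of
degree $n$, and it maps $\mathbb H$ into itself because each of the terms
$x$ and $-s_k/(x-t_k)$ does.
\end{proof}

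After a normalization, every solution arises in this way.

\begin{lemma}\label{lem:converse}
If $g$ is a solution with $g(\infty)=\infty$, then $g=a\,g_\bt+b$ for some
equilibrium $\bt$, some $a>0$ and some $b\in\mathbb R$.
\end{lemma}

\begin{proof}
The poles of $g$ correspond to the roots of $B=1$, where
$B=T^{-1}\circ g\circ T$. These roots lie on $\mathbb T$, since $|B|\ne1$
elsewhere. They are simple, since
$zB'(z)/B(z)=\sum_k(1-|a_k|^2)/|z-a_k|^2>0$ on $\mathbb T$. So the $m$ finite
poles of $g$ form a configuration $\bt$, and $g=A/S$ with a real polynomial
$A$ of degree $n$. The numerator $A'S-AS'$ of $g'$ is real, has degree at
most $2m$, and vanishes at the $\zeta_k$ with the given multiplicities. It
therefore equals $aP$ with a real $a\ne0$, and $g'=aP/S^2$. By
Lemma~\ref{lem:residue}, $\bt$ is an equilibrium and $g=a\,g_\bt+b$. Finally,
$b$ is real and $a>0$ because $g$ and $g_\bt$ are real functions that map
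$\mathbb H$ into itself.
\end{proof}


\section{Equilibria and Stieltjes polynomials}\label{sec:equilibria}

It remains to count the equilibria. We use \emph{Hadamard's inequality}: the
squared determinant of a real square matrix is at most the product of the
squared Euclidean lengths of its rows.

\begin{lemma}\label{lem:unique}
There is exactly one equilibrium $\bt$. For every configuration $\bu$,
\begin{equation}\label{eq:key}
E(\bu)\le E(\bt)\prod_{j=1}^m\left(1-\frac{S(u_j)^2}{P(u_j)}\right),
\end{equation}
and $E(\bu)<E(\bt)$ unless $\bu=\bt$.
\end{lemma}

\begin{proof}
1. Formula \eqref{eq:energy} defines $E$ as a continuous symmetric function
on $\mathbb R^m$, which is positive if the coordinates are distinct and zero
otherwise. Choose $\delta>0$ with $P(x)\ge\delta(1+x^2)^m$ on $\mathbb R$.
Since $(t_k-t_j)^2\le(1+t_j^2)(1+t_k^2)$, we have
$E(\bt)\le\delta^{-m}\prod_k(1+t_k^2)^{-1}$. Thus $E$ tends to zero at
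infinity and attains a positive maximum. Arranged in increasing order, a
maximum point is an equilibrium.
\smallskip

2. Now let $\bt$ be \emph{any} equilibrium, let $\bu$ be a configuration, and
consider the $m\times m$ matrix with entries
\[
M_{jk}:=\sqrt{\frac{P(t_k)}{P(u_j)}}\;S_k(u_j).
\]
Lagrange's formula $\sum_kS_k(u_j)\,t_k^i=u_j^i$ $(0\le i<m)$ and
Vandermonde's determinant give $\det\big(S_k(u_j)\big)=\Delta(\bu)/\Delta(\bt)$.
From this and \eqref{eq:squares} we obtain
\[
(\det M)^2=\frac{E(\bu)}{E(\bt)},\qquad
\sum_{k=1}^mM_{jk}^2=1-\frac{S(u_j)^2}{P(u_j)}.
\]
So \eqref{eq:key} is Hadamard's inequality for $M$. The factors in
\eqref{eq:key} lie in $[0,1]$. If $\bu\ne\bt$, then some $u_j$ is not a zero
of $S$, and therefore $E(\bu)<E(\bt)$. If $\bu$ were a second equilibrium, we
would also have $E(\bt)<E(\bu)$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heins}]
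Let $\bt$ be the equilibrium. By Lemma~\ref{lem:residue}, the Blaschke
product $B:=T^{-1}\circ g_\bt\circ T$ has degree $n$ and the prescribed
critical points, and then so has every $\varphi\circ B$. Let $\tilde B$ be
any Blaschke product with these properties. After multiplying it by a
unimodular constant we may assume $\tilde B(1)=1$. Lemmas~\ref{lem:converse}
and~\ref{lem:unique} then give $T\circ\tilde B\circ T^{-1}=a\,g_\bt+b$, and
$x\mapsto ax+b$ is an automorphism of $\mathbb H$.
\end{proof}

We turn to $n$ charges $\bx=(x_1,\dots,x_n)$, $x_1<\dots<x_n$, in the same
field. Their energy and their equilibria are again defined by
\eqref{eq:energy} and \eqref{eq:force}. Put $Q(x):=\prod_k(x-x_k)$, and let
$Q_k$ be the Lagrange polynomials of the nodes $x_k$. The expansion of
$P/Q^2$ has the form \eqref{eq:partial} without the constant term, because
$P/Q^2$ vanishes at infinity. As in Lemma~\ref{lem:residue}, it follows that
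$\bx$ is an equilibrium if and only if $P/Q^2$ has a rational primitive, and
also if and only if
\begin{equation}\label{eq:squares2}
P(x)=\sum_{k=1}^nP(x_k)Q_k(x)^2.
\end{equation}
In that case the primitive $f_\bx(x):=-\sum_kr_k/(x-x_k)$, where
$r_k:=P(x_k)/Q'(x_k)^2>0$, is a solution.

\begin{theorem}\label{thm:equilibria}
Let $\zeta_1,\dots,\zeta_{n-1}\in\mathbb H$.
\begin{enumerate}
\item[{\rm(i)}]
There is exactly one equilibrium $\bt$ of $n-1$ charges, and it is the strict
global minimum point of $W$.
\item[{\rm(ii)}]
The equilibria of $n$ charges are exactly the level sets $\{g_\bt=\gamma\}$,
$\gamma\in\mathbb R$. Each of them has one point $x_k$ in each interval
$I_k:=(t_{k-1},t_k)$, where $t_0:=-\infty$ and $t_n:=+\infty$. One of the
points $x_k\in I_k$ can be prescribed at will and determines the others. As
it traverses its interval from left to right, the others traverse theirs,
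continuously and strictly increasingly.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Lemma~\ref{lem:unique}. Write $g:=g_\bt$. This function is an
increasing homeomorphism of each $I_k$ onto $\mathbb R$, so only the first
sentence of (ii) needs proof. The level set $\{g=\gamma\}$ is the zero set of
the monic polynomial $Q=(g-\gamma)S$ of degree $n$. It is an equilibrium
because
\[
\frac{P}{Q^2}=\frac{g'}{(g-\gamma)^2}=\left(\frac1{\gamma-g}\right)'.
\]
Conversely, if $\bx$ is an equilibrium, then $-1/f_\bx$ is a solution with a
pole at infinity. By Lemmas~\ref{lem:converse} and~\ref{lem:unique} it equals
$ag+b$. Its zeros $x_1,\dots,x_n$ thus form the level set $\{g=-b/a\}$.
\end{proof}

{\bfseries Example.} For $n=2$ and $\zeta_1=\alpha+\mathrm i\beta$, identity
\eqref{eq:squares} reads $P(x)=(x-\alpha)^2+\beta^2$. Here $t_1=\alpha$ and
$g_\bt(x)=x-\beta^2/(x-\alpha)$, and \eqref{eq:key} is an equality. Two
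charges are in equilibrium precisely when
$(x_1-\alpha)(x_2-\alpha)=-\beta^2$.
\medskip

The link with the Lam\'e equation can also be read off. If $Y$ is a monic
polynomial with simple real zeros $y_k$, then
$Y''(y_k)/Y'(y_k)=\sum_{j\ne k}2/(y_k-y_j)$. By \eqref{eq:force}, the $y_k$
are therefore in equilibrium if and only if $Y$ divides $P'Y'-PY''$, that is,
if and only if $Y$ is a \emph{Stieltjes polynomial}: it satisfies
\begin{equation}\label{eq:lame}
PY''-P'Y'+RY=0
\end{equation}
for some polynomial $R$, its \emph{Van Vleck polynomial}. For $Q=g_\bt S$ we
have $P=S^2g_\bt'=SQ'-S'Q$. Hence the left side of \eqref{eq:lame} with
$R:=S'Q''-S''Q'$ is the Wronskian of $S$, $Q$ and $Y$. It vanishes for $Y=S$
and for $Y=Q-\gamma S$, so all equilibria in Theorem~\ref{thm:equilibria}
share this Van Vleck polynomial.


\section{Positive polynomials and moment problems}\label{sec:moments}

For $c=(c_0,\dots,c_{2n-2})\in\mathbb R^{2n-1}$ let $\ell_c$ be the linear
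functional with $\ell_c(x^k)=c_k$. The Hankel matrix
$H(c):=(c_{i+j})_{i,j=0}^{n-1}$ represents the bilinear form $\ell_c(vw)$ on
real polynomials $v,w$ of degree less than $n$. Let $\mathcal M$ be the set
of those $c$ for which $H(c)$ is positive definite, and let $\mathcal P$ be
the set of polynomials of exact degree $2n-2$ that are positive on
$\mathbb R$. These are the interiors of the moment cone and of the cone of
non-negative polynomials (see~\cite{kast}). The mapping of
Nesterov~\cite{nest} is
\[
N:\mathcal M\to\mathcal P,\qquad
N(c)(x):=e(x)^\top H(c)^{-1}e(x),\quad e(x):=(1,x,\dots,x^{n-1})^\top.
\]
The \emph{canonical representations} of $c$ are those of the forms
\begin{align}
c_k&=\sum_{j=1}^{n-1}\sigma_jt_j^k+\lambda\,\delta_{k,2n-2},
&&k=0,\dots,2n-2,\label{eq:rep1}\\
c_k&=\sum_{j=1}^{n}\varrho_jx_j^k,
&&k=0,\dots,2n-2,\label{eq:rep2}
\end{align}
where the nodes are real and strictly increasing and the weights
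$\sigma_j,\lambda,\varrho_j$ are positive.

\begin{theorem}\label{thm:moments}
The mapping $N:\mathcal M\to\mathcal P$ is bijective. Let $p\in\mathcal P$
have leading coefficient $\kappa$, and put $P:=p/\kappa$ and $c:=N^{-1}(p)$.
\begin{enumerate}
\item[{\rm(i)}]
The representation \eqref{eq:rep1} holds if and only if $\bt$ is the
equilibrium of $n-1$ charges for $P$, $\sigma_j=1/p(t_j)$ for all $j$, and
$\lambda=1/\kappa$.
\item[{\rm(ii)}]
The representation \eqref{eq:rep2} holds if and only if $\bx$ is an
equilibrium of $n$ charges for $P$ and $\varrho_j=1/p(x_j)$ for all $j$.
\end{enumerate}
\end{theorem}

We need two standard facts, whose proofs we include. The first is the
description of the reciprocal Christoffel function by an orthonormal basis;
compare~\cite{hane} and~\cite{bos}. The second expresses the strict convexity
of $-\log\det H(c)$; compare~\cite{nest}.

\begin{lemma}\label{lem:kernel}
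If $c$ is given by \eqref{eq:rep1} or by \eqref{eq:rep2}, then
$c\in\mathcal M$ and, respectively,
\begin{equation}\label{eq:kernel}
N(c)=\frac{S^2}{\lambda}+\sum_{j=1}^{n-1}\frac{S_j^2}{\sigma_j}
\qquad\text{or}\qquad
N(c)=\sum_{j=1}^{n}\frac{Q_j^2}{\varrho_j}.
\end{equation}
\end{lemma}

\begin{proof}
In the first case
$\ell_c(vw)=\sum_j\sigma_jv(t_j)w(t_j)+\lambda v_{n-1}w_{n-1}$, where
$v_{n-1}$ and $w_{n-1}$ are the coefficients of $x^{n-1}$. So the $n$
polynomials $S/\sqrt\lambda$ and $S_j/\sqrt{\sigma_j}$ are orthonormal. In
the second case the same is true of the $Q_j/\sqrt{\varrho_j}$. Write these
polynomials as the entries of a column $Ae(x)$. Then $AH(c)A^\top=I$, so
$H(c)$ is positive definite, $H(c)^{-1}=A^\top A$, and
$N(c)(x)=\|Ae(x)\|^2$.
\end{proof}

\begin{lemma}\label{lem:injective}
The mapping $N$ is injective.
\end{lemma}

\begin{proof}
By the definitions, $\ell_c(N(d))=\tr\big(H(c)H(d)^{-1}\big)$ for
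$c,d\in\mathcal M$. With $F:=H(c)$, $G:=H(d)$ and
$G^{-1}-F^{-1}=F^{-1}(F-G)G^{-1}$ we get
\[
(\ell_c-\ell_d)\big(N(d)-N(c)\big)
=\tr\big((F-G)(G^{-1}-F^{-1})\big)
=\big\|F^{-1/2}(F-G)G^{-1/2}\big\|^2
\]
in the Frobenius norm. Hence $N(c)=N(d)$ implies $F=G$, that is, $c=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Let $c'$ be defined by the right side of \eqref{eq:rep1}, with arbitrary
nodes and positive weights. By Lemma~\ref{lem:kernel}, $N(c')=p$ means that
$p$ equals the first sum in \eqref{eq:kernel}. Comparing the values at the
nodes and the leading coefficients, we see that this forces
$\sigma_j=1/p(t_j)$ and $\lambda=1/\kappa$. With these weights the identity
is \eqref{eq:squares} multiplied by $\kappa$, which holds precisely when
$\bt$ is an equilibrium. Since an equilibrium exists, $N$ is surjective. By
Lemma~\ref{lem:injective} it is bijective, so $N(c')=p$ is equivalent to
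$c'=c$. This proves (i). Part (ii) follows in the same way from the second
sum in \eqref{eq:kernel} and from \eqref{eq:squares2}.
\end{proof}


\section{Concluding remarks}\label{sec:conclusion}

The three problems treated in~\cite{sw} are three readings of the identity
\eqref{eq:squares}:
\begin{itemize}
\itemsep0mm
\item[{\rm(i)}] divided by $S^2$ and integrated, it gives the Blaschke
product;
\item[{\rm(ii)}] it says that the residues in \eqref{eq:partial}, which are
proportional to the forces on the charges, vanish;
\item[{\rm(iii)}] it writes $P$ as the sum of the squares of an orthonormal
basis for a moment functional.
\end{itemize}
The classical theorem on the existence, uniqueness and interlacing of
canonical representations (see~\cite{kast}), which is an ingredient
in~\cite{sw}, was not needed here. It follows from
Theorems~\ref{thm:equilibria} and~\ref{thm:moments}.

Inequality \eqref{eq:key} also gives an explicit bound for the excess energy
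of an arbitrary configuration,
\[
W(\bu)-W(\bt)\ge\sum_{j=1}^{n-1}\frac{S(u_j)^2}{P(u_j)}.
\]
For $n$ charges, step~2 of the proof of Lemma~\ref{lem:unique} applies with
\eqref{eq:squares2} in place of \eqref{eq:squares}. The rows of $M$ are then
unit vectors, so every equilibrium of $n$ charges is a global minimum of the
energy. This is the half-plane form of a result which Ga\'al, Nagy,
Nagy-Csiha and R\'ev\'esz~\cite{gnnr} obtained with the help of~\cite{sw}.


\end{document}
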